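\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{mydef}[Theorem]{Definition}

\newcommand{\C}[1]{{\mathcal #1}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\mathfrak p}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Sharp strong boundedness for simply connected split Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest diameter $\Delta_k$ of a Chevalley group of rank at least $2$ with respect to $k$ generating conjugacy classes. Over any commutative ring, bounded generation by root elements alone gives an explicit bound linear in $k$. Over rings of S-algebraic integers in global fields, $\Delta_k$ has order $\rk(\Phi)\cdot k$ for every root system $\Phi$, with absolute constants. Moreover $\Delta_k=ck+O(1)$, where the integer $c$ is a covering number of the groups over the completions. For the special linear group we show $c=n+1$. For instance, $\Delta_k(\SL_n(\mathbb Z))=(n+1)(k+O(1))$ uniformly in $n\geq3$ and $k$.
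\end{abstract}

\maketitle

\section{Introduction}

For a group $\Gamma$, let $\Delta_k(\Gamma)$ be the supremum of the diameters of the word norms given by at most $k$ generating conjugacy classes. K\k{e}dra, Libman and Martin \cite{KLM} call $\Gamma$ \textit{strongly bounded} if $\Delta_k(\Gamma)<\infty$ for all $k$. They proved $k\leq\Delta_k(\SL_n(R))\leq(4n+51)(4n+4)k$ for $n\geq3$ and rings $R$ of S-algebraic integers of class number one. Trost extended the linear upper bound to all simply connected split Chevalley groups $G(\Phi,R)$. Throughout, $\Phi$ is an irreducible root system of rank at least $2$ and rings are commutative with $1$.

\begin{Theorem}[{\cite[Theorem~3.1]{T1}}]\label{old1}
Let $G(\Phi,R)$ be boundedly generated by root elements, and assume $(R:2R)<\infty$ if $\Phi=B_2$ or $G_2$. Then $\Delta_k(G(\Phi,R))\leq C(\Phi,R)k$ for some constant $C(\Phi,R)$ and all $k$.
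\end{Theorem}

The constant comes from a compactness argument and is not explicit. Global function fields, including those of characteristic $2$, were treated in \cite{T2}. The strongest estimate known to us for arithmetic rings is the following. In it, $r$ is the number of primes of $R$ with residue field $\mathbb F_2$ if $\Phi=B_2$ or $G_2$, and $r=0$ otherwise. Fewer than $r$ conjugacy classes cannot generate.

\begin{Theorem}[{\cite[Theorem~1.2]{T3}}]\label{old2}
Let $R$ be a ring of S-algebraic integers in a global field $K$ and let $\Phi$ be of type $A_n$, $C_n$ or exceptional. There are an absolute constant $C$ and a constant $D(K)$ such that for $k\geq\max(1,r)$
\[
k\cdot\rk(\Phi)\leq\Delta_k(G(\Phi,R))\leq(D(K)+Ck)\cdot\rk(\Phi).
\]
\end{Theorem}

Our first result removes the hypothesis on $2R$ from Theorem~\ref{old1} and makes the constant explicit. We state it for the subgroup $E(\Phi,R)$ generated by root elements.

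\begin{Theorem}\label{general}
Let every element of $E(\Phi,R)$ be a product of at most $N\geq1$ root elements and put $d=|\Phi|+\rk(\Phi)+1$. Then for all $k$
\[
\Delta_k(E(\Phi,R))\leq2305\,(d+1)Nk.
\]
If $R$ is noetherian, then $d$ may be replaced by the Krull dimension of $R$. If $\Phi\neq B_2,G_2$, then products of $N$ conjugates of root elements suffice, and $2305$ may be replaced by $96$.
\end{Theorem}

The second result removes the dependence on $K$ from Theorem~\ref{old2} and includes $B_n$ and $D_n$.

\begin{Theorem}\label{uniform}
There is an absolute constant $C$ such that
\[
\Delta_k(G(\Phi,R))\leq C\cdot\rk(\Phi)\cdot k
\]
for all $\Phi$, all $k$ and all rings $R$ of S-algebraic integers in global fields.
\end{Theorem}

This is optimal up to the value of $C$. We go on to find the exact rate of growth in $k$. It is a local covering number $c(\Phi,K)$, see Definition~\ref{cdef}.

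\begin{Theorem}\label{slope}
Let $R$ be a ring of S-algebraic integers in a global field $K$. Then $c=c(\Phi,K)$ is an integer with $\frac12\rk(\Phi)<c\leq C\rk(\Phi)$, and there is a constant $D(\Phi,K)$ with
\[
ck\leq\Delta_k(G(\Phi,R))\leq ck+D(\Phi,K)\qquad\text{for all }k\geq\max(1,r).
\]
\end{Theorem}

\begin{Theorem}\label{SLn}
For every global field $K$ and $n\geq3$ one has $c(A_{n-1},K)=n+1$. There is a constant $D(K)$ such that for all rings $R$ of S-algebraic integers in $K$, all $n\geq3$ and all $k\geq1$
\[
(n+1)k\leq\Delta_k(\SL_n(R))\leq(n+1)(k+D(K)).
\]
\end{Theorem}

As in \cite{KLM,T1}, Theorem~\ref{general} is proved by first producing root elements from the given classes. We do this with a number of commutators independent of the rank, using Stepanov's method of the generic element \cite{Stepanov}. The hypothesis on $2R$ is replaced by an elementary lemma on the ideal generated by all $t^2-t$. Theorem~\ref{uniform} then follows from the uniform bounded generation theorem of Kunyavski\u{\i}, Plotkin and Vavilov \cite{KPV2}. For Theorem~\ref{slope} we put a congruence subgroup into a small ball and work in the finite quotient, a strategy taken from \cite{AM,T3}. The lower bound refines the construction of \cite{KLM}.

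Theorem~\ref{SLn} rests on a covering theorem for $\SL_n$ over complete discrete valuation rings. Over fields, the bound $n+1$ is due to Lev \cite{Lev}, Kn\"uppel and Nielsen \cite{KN} and, for all fields, Cooke \cite{Cooke}. We borrow from this literature the division into pseudo-reflections and classes that quickly produce cyclic matrices. The results over fields cannot simply be lifted, because the product of $n+1$ transvections is singular at every point above the identity.

Section~\ref{basic} fixes notation. Section~\ref{fundamental} states the main technical result and deduces Theorem~\ref{general}, and Section~\ref{technical} proves that result. Section~\ref{applications} contains the upper bounds for arithmetic rings and Section~\ref{lower} the lower bounds. Section~\ref{special} treats $\SL_n$.

\section{Basic definitions and notions}\label{basic}

We write $g^h=hgh^{-1}$ and $(g,h)=ghg^{-1}h^{-1}$.

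\begin{mydef}
Let $S$ be a subset of a group $\Gamma$.
\begin{enumerate}
\item $B_S(m)$ is the set of products of at most $m$ conjugates of elements of $S\cup S^{-1}$, and $\|g\|_S=\inf\{m\mid g\in B_S(m)\}$. We put $\dist(g,h)=\|gh^{-1}\|_S$.
\item $\Delta_k(\Gamma)$ is the supremum of $\|g\|_S$ over all $g\in\Gamma$ and all normally generating $S$ with $|S|\leq k$.
\end{enumerate}
\end{mydef}

The distance is bi-invariant, and $\|(g,h)\|_S\leq2\min(\|g\|_S,\|h\|_S)$.

\subsection{Chevalley groups and root elements}

Let $G=G(\Phi,\cdot)$ be the simply connected Chevalley--Demazure group scheme, with root elements $\e_\phi(t)$, root subgroups $X_\phi$ and maximal unipotent subgroups $U^\pm$. Norms are taken in $E(\Phi,R)$. We freely use the commutator formulas, and the fact that each $w$ in the Weyl group lifts to an element of $E(\Phi,R)$ conjugating $\e_\phi(t)$ to $\e_{w\phi}(\pm t)$, see \cite{Steinberg}. Over local rings $G$ is generated by root elements. Hence $E(\Phi,R)\to G(\Phi,R/I)$ is onto if $R/I$ is a finite product of local rings.

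For $S\subset G(\Phi,R)$, let $\Pi(S)$ be the set of maximal ideals modulo which all elements of $S$ are central. If $S$ normally generates $E(\Phi,R)$, then $\Pi(S)=\emptyset$.

We count $B_2=C_2$ as type $C$, and call all roots of a simply laced system long. Let $\theta$ be the highest root. We fix roots $\alpha,\beta$ with $\alpha+\beta=\theta$. Outside type $C$ we take both long, so that they span a subsystem $A_2$. In type $C$ we have $\theta=2e_1$ and take $\alpha=e_1-e_2$, $\beta=e_1+e_2$.

\begin{mydef}
$\C A(S,m)$ is the set of $a\in R$ such that for every $u\in R$ there is a $b\in R$ with $\e_\alpha(au)\e_\theta(b)\in B_S(m)$.
\end{mydef}

This set is closed under multiplication by $R$. Since $X_\alpha$ and $X_\theta$ commute, we also have $\C A(S,m)+\C A(S,m')\subset\C A(S,m+m')$.

\subsection{The sign homomorphism}

For $\Phi=B_2$ or $G_2$, let $J$ be the ideal generated by all $t^2-t$ with $t\in R$. It contains $2$, and the Boolean ring $R/J$ embeds into a power of $\mathbb F_2$. Put $\chi_\phi=0$ for the long roots of $G_2$ and $\chi_\phi=1$ otherwise. There is a homomorphism $G(\Phi,\mathbb F_2)\to\mathbb F_2$ sending $\e_\phi(1)$ to $\chi_\phi$ \cite[Section~6]{T1}. So there is an epimorphism
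\[
\sigma:E(\Phi,R)\to R/J,\qquad\e_\phi(t)\mapsto\chi_\phi t.
\]
For all other $\Phi$ we put $J=R$ and let $\sigma$ be trivial.

\subsection{S-algebraic integers and local covering numbers}

A \textit{ring of S-algebraic integers} in a global field $K$ consists of the elements integral outside a finite non-empty set of places that contains the archimedean ones. For such a ring, $R/J=\mathbb F_2^r$. For a finite place $\p$, let $\C O_\p$ be the completed valuation ring.

\begin{mydef}\label{cdef}
A pair $(l_+,l_-)$ of non-negative integers \textit{covers at $\p$} if
\[
\C C^{l_+}(\C C^{-1})^{l_-}=G(\Phi,\C O_\p)
\]
for every conjugacy class $\C C$ of $G(\Phi,\C O_\p)$ that is non-central modulo $\p$. We let $c(\Phi,K)$ be the infimum of $l_++l_-$ over the pairs that cover at all but finitely many $\p$.
\end{mydef}

\section{Fundamental propositions and the proof of Theorem~\ref{general}}\label{fundamental}

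The following is our main technical result.

\begin{Theorem}\label{extraction}
Let $R$ be any ring, let $d$ be as in Theorem~\ref{general} and let $S\subset E(\Phi,R)$ be finite with $\Pi(S)=\emptyset$.
\begin{enumerate}
\item One has $1\in\C A(S,16(d+1)|S|)$.
\item For every finite set $\Sigma$ of maximal ideals, $\C A(S,16|\Sigma|)$ contains an element congruent to $1$ modulo all members of $\Sigma$.
\end{enumerate}
\end{Theorem}

In the next two subsections we fix $a\in\C A(S,m)$ and put $I=a^2R$. For $u\in R$ choose $y_u=\e_\alpha(au)\e_\theta(b)\in B_S(m)$. Outside type $C$ we have
\begin{equation}\label{long}
(y_u,\e_\beta(1))=\e_\theta(\pm au)\in B_S(2m).
\end{equation}
In type $C$ we have, with signs independent of $u,t\in R$,
\begin{equation}\label{symp}
z(u,t):=(y_u,\e_{2e_2}(t))=\e_\beta(\pm aut)\e_\theta(\pm a^2u^2t)\in B_S(2m).
\end{equation}

\subsection{The higher-rank case and $A_2$}

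\begin{Proposition}\label{higher}
If $\Phi\neq B_2,G_2$, then $\|\e_\phi(t)\|_S\leq6m$ for all $\phi\in\Phi$ and $t\in I$.
\end{Proposition}

\begin{proof}
Outside type $C$, the bound $2m$ for long roots follows from \eqref{long}. If there are short roots, let $\phi$ (short) and $\psi$ (long) be simple roots of a subsystem $B_2$. Then $(\e_\psi(t),\e_\phi(1))=\e_{\phi+\psi}(\pm t)\e_{2\phi+\psi}(\pm t)$ has norm at most $4m$, which gives $6m$ for short roots. In $C_n$ with $n\geq3$, the formula $(y_u,\e_{e_2-e_3}(1))=\e_{e_1-e_3}(\pm au)$ gives $2m$ for short roots and arguments in $aR$. Then $z(1,t)$ gives $4m$ for long roots and arguments in $I$.
\end{proof}

For these $\Phi$, Theorem~\ref{general} follows by taking $a=1$ and $m=16(d+1)k$.

\subsection{The cases of ${\rm Sp}_4$ and $G_2$}

\begin{Lemma}\label{four}
In any ring, each element of the ideal generated by all $q(t):=t^2-t$ has the form $\sum_{i=1}^4s_iq(t_i)$.
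\end{Lemma}

\begin{proof}
Suppose first that $q(t_1),\dots,q(t_l)$ generate the unit ideal and $l\geq4$. Modulo $q(t_5),\dots,q(t_l)$, write $1=e+e'$ with $e\in(q(t_1),q(t_2))$ and $e'\in(q(t_3),q(t_4))$. Replace $t_1,\dots,t_4$ by the three elements
\[
e,\qquad et_1+e't_3,\qquad et_2+e't_4.
\]
The values of $q$ still generate the unit ideal. Indeed, modulo a maximal ideal containing all of them, $(e,e')$ is $(1,0)$ or $(0,1)$. In the first case $q(t_1)$ and $q(t_2)$ vanish, and hence so does $e$, which is absurd. The second case is symmetric. Thus three values of $q$ always suffice.

Now let $b$ lie in the given ideal. Applying the above to $R/(b-1)$ gives $1=\sum_{i=1}^3s_iq(t_i)+s(b-1)$. Multiply this by $b$.
\end{proof}

\begin{Proposition}\label{ranktwo}
Let $\Phi=B_2$ or $G_2$, let $a\equiv1\bmod J$ and let $\phi,\tau\in\Phi$ with $\tau$ short. Then
\begin{enumerate}
\item $\|\e_\phi(t)\|_S\leq72m$ for $t\in IJ$, and
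\item $\dist(\e_\phi(t),\e_\tau(\chi_\phi t))\leq72m$ for $t\in I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Phi=B_2$. The element $z(u,t)z(1,ut)^{-1}=\e_\theta(\pm a^2(u^2-u)t)$ has norm at most $4m$. By Lemma~\ref{four}, long root elements with argument in $IJ$ have norm at most $16m$. For $t=a^2t'$ we have $z(1,at')=\e_\beta(\pm t)\e_\theta(\pm at)$, and $\pm at\equiv-t\bmod IJ$. Using the Weyl group we get $\dist(\e_\phi(t),\e_\psi(t))\leq18m$ for all $t\in I$ and all roots $\phi,\psi$ at an angle of $45^\circ$. Any two roots are joined by at most four such steps. This gives both claims.

Let $\Phi=G_2$ and $t\in aR$. Long roots are covered by \eqref{long}. Let $\gamma$ (short) and $\psi$ (long) be the simple roots. Removing the two long factors from $(\e_\psi(t),\e_\gamma(u))$ gives
\[
z'(u,t):=\e_{\gamma+\psi}(\pm ut)\e_{2\gamma+\psi}(\pm u^2t)\in B_S(8m).
\]
So $z'(1,ut)^{-1}z'(u,t)=\e_{2\gamma+\psi}(\pm(u^2-u)t)$ has norm at most $16m$, and Lemma~\ref{four} gives (1). Taking $u=-1$ also gives $\|\e_\tau(2t)\|_S\leq16m$. Two short roots are joined by at most three steps of $60^\circ$. Hence the Weyl conjugates of $z'(1,t)$ give $\dist(\e_\phi(t),\e_\tau(\pm t))\leq24m$ for short $\phi$ and one of the signs. This proves (2).
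\end{proof}

We can now finish the proof of Theorem~\ref{general}. Let $|S|\leq k$, let $\Pi(S)=\emptyset$ and let $\sigma(S)$ span the $\mathbb F_2$-space $R/J$. The last two conditions hold if $S$ normally generates. Take $a=1$ and $m=16(d+1)k$. Multiplying by at most $k$ elements of $S$ turns any given element into some $g\in\ker\sigma$. Write $g=\prod_{j=1}^N\e_{\phi_j}(t_j)$. Then $t=\sum\chi_{\phi_j}t_j$ lies in $J$. Proposition~\ref{ranktwo} gives $\dist(g,\e_\tau(t))\leq72mN$ and $\|\e_\tau(t)\|_S\leq72m$. So the diameter is at most $k+144mN\leq2305(d+1)Nk$.\qed

Letting $N$ depend on the element, the same proof recovers a criterion that is essentially in \cite[Section~3]{T1}.

\begin{Corollary}\label{criterion}
A finite set $S\subset E(\Phi,R)$ normally generates if and only if $\Pi(S)=\emptyset$ and $\sigma(S)$ spans $R/J$.
\end{Corollary}

\section{Proof of Theorem~\ref{extraction}}\label{technical}

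Let $P$ be the parabolic subgroup with roots $\{\phi\mid\langle\phi,\theta^\vee\rangle\geq0\}$ and let $Q$ be its unipotent radical. Then $Q$ contains $X_\alpha$ and $X_\beta$, the subgroup $X_\theta$ is central in $Q$, and $Q/X_\theta$ is abelian. Let $w_\theta$ lift the reflection in $\theta$, which maps $\alpha$ to $-\beta$. The map $(u,p)\mapsto uw_\theta p$ is an open immersion $Q\times P\to G$ over $\mathbb Z$, since it is a translate of the big cell of $P$.

Let $v_\phi$ be the root vectors of a Chevalley basis. Define $f\in\mathbb Z[G]$ by letting $f(g)$ be the coefficient of $v_{-\theta}$ in $\Ad(g)v_\theta$. Over a field, $f$ vanishes on the Bruhat cell of $w$ unless $w\theta=-\theta$, and in that case the cell lies in $Qw_\theta P$. So the open subscheme $f\neq0$ is contained in $Qw_\theta P$.

\subsection{Commutators with the generic element}

\begin{Lemma}\label{generic}
There is an $M=M(\Phi)$ such that $f(g)^{2M}\in\C A(\{g\},8)$ for all rings $R$ and all $g\in E(\Phi,R)$.
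\end{Lemma}

\begin{proof}
Let $g$ be the generic element of $G$ over the domain $\Lambda=\mathbb Z[G][t]$. Over $\mathbb Z[G][1/f]$ we can write $g=uw_\theta p$. The coordinates of $p^{-1}\e_\alpha(T)p\in Q$ are polynomials in $T$ without constant term. So for large $M$ and every $c\in f^M\Lambda$, the element $x=p^{-1}\e_\alpha(c)p$ lies in $Q(\Lambda)\subset E(\Phi,\Lambda)$. We have
\[
y_1:=(g,x)=u\,\e_{-\beta}(\pm c)\,u^{-1}x^{-1}.
\]
Both $u$ and $x$ commute with $X_\theta$, so
\[
y_2:=(y_1,\e_\theta(1))=u\,(\e_{-\beta}(\pm c),\e_\theta(1))\,u^{-1}.
\]
Outside type $C$, take $c=f^{2M}t$. Then $y_2=u\e_\alpha(\pm c)u^{-1}\in\e_\alpha(\pm f^{2M}t)X_\theta$.

In type $C$, take $c=f^M$. Then $y_2=u\e_\alpha(\pm c)\e_{-2e_2}(\pm c^2)u^{-1}$ lies in $Q\,\e_{-2e_2}(\pm c^2)$. It therefore acts on $Q/X_\theta$ as $\e_{-2e_2}(\pm c^2)$ does, and
\[
(y_2,\e_\beta(t))\in\e_\alpha(\pm f^{2M}t)X_\theta.
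\]

In both cases a product of at most eight $E(\Phi,\Lambda)$-conjugates of $g^{\pm1}$ equals $\e_\alpha(\pm f^{2M}t)\e_\theta(b)$ with $b\in\Lambda[1/f]$. Then $\e_\theta(b)\in G(\Lambda)$, so $b\in\Lambda$. The lemma follows by specializing $g$ and $t$.
\end{proof}

\subsection{General position}

\begin{Lemma}\label{position}
Let $s\in G(\Phi,R)$ be non-central modulo each of finitely many maximal ideals. Then there are $h,h'\in E(\Phi,R)$ such that $f(s^h(s^{-1})^{h'})$ lies in none of these ideals.
\end{Lemma}

\begin{proof}
The residues of $h$ and $h'$ can be prescribed independently, so we may assume that $R$ is a field. Then $G(\Phi,R)$ modulo its centre is simple, or almost simple in the cases ${\rm Sp}_4(\mathbb F_2)$ and $G_2(\mathbb F_2)$. Hence $s$ does not commute with all conjugates of $\e_\theta(1)$. After conjugating $s$, we have $y=(s,\e_\theta(1))\neq1$. It suffices to find a conjugate of $y$ on which $f$ is non-zero.

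The Borel subgroup normalizes $X_\theta$. So the Bruhat decomposition of $s$, followed by conjugation with $w_\theta$, shows that $y$ is conjugate to $y'=\e_\phi(b)\e_{-\theta}(c)$ for a root $\phi$ and $c\neq0$. If $\phi=-\theta$, we merge the two factors, and may assume $b=0$ because $y\neq1$. Now $\Ad(\e_{-\theta}(c))v_\theta$ is the sum of $v_\theta$, a vector of weight zero and $-c^2v_{-\theta}$. Applying $\e_\phi(b)$ with $\phi\neq-\theta$ does not change the component of weight $-\theta$. Thus $f(y')=-c^2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extraction}]
For $y\in B_S(2)$, Lemma~\ref{generic} gives $f(y)^{2M}\in\C A(S,16)$. For (2), choose for each $\p\in\Sigma$ an element $y_\p\in B_S(2)$ with $f(y_\p)\notin\p$. The ideal generated by the $f(y_\p)^{2M}$ lies in $\C A(S,16|\Sigma|)$ and is comaximal with $\prod_{\p\in\Sigma}\p$.

For (1) it is likewise enough to prove the following. For each $s\in G(\Phi,R)$ there are $y_0,\dots,y_d$ of the form $s^h(s^{-1})^{h'}$ such that every maximal ideal containing all $f(y_j)$ belongs to $\Pi(\{s\})$.

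First let $R$ be noetherian of dimension $d$. The maximal ideals outside $\Pi(\{s\})$ form a noetherian space $Y_0$ of dimension at most $d$. Given $Y_j$, pick a point in each irreducible component and choose $y_j$ for these points by Lemma~\ref{position}. The zero set $Y_{j+1}$ of $f(y_j)$ in $Y_j$ is empty or has smaller dimension. Hence $Y_{d+1}=\emptyset$.

For arbitrary $R$, apply this to the generic element over $\mathbb Z[G]$, a ring of dimension $|\Phi|+\rk(\Phi)+1$. All closed points of the common zero set of the $f(y_j)$ lie in the centre of the scheme $G$. As $\mathbb Z[G]$ is a Jacobson ring, all its points do. Now specialize the generic element to $s$.
\end{proof}

\section{Applications to rings of S-algebraic integers}\label{applications}

In this section and the next, $R$ is a ring of S-algebraic integers in a global field $K$ and $\Gamma=G(\Phi,R)$.

\subsection{A bound independent of the ring}

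We use two known results. The first shows in particular that $\Gamma=E(\Phi,R)$.

\begin{Theorem}[{\cite[Theorem~A]{KPV2}}]\label{KPV}
Every element of $\Gamma$ is a product of at most $L(\Phi)$ root elements, where $L(\Phi)$ does not depend on $R$ or $K$.
\end{Theorem}

\begin{Proposition}[{\cite{Tavgen}, \cite[Theorem~3.2]{KPV1}}]\label{Tav}
Let $R'$ be any ring. Suppose that every simple root of $\Phi$ lies in a subsystem $\Psi$, spanned by simple roots, with $E(\Psi,R')=(U^+(\Psi,R')U^-(\Psi,R'))^L$. Then $E(\Phi,R')=(U^+(\Phi,R')U^-(\Phi,R'))^L$.
\end{Proposition}

\begin{Lemma}\label{unipotent}
Every element of $U^\pm(\Phi,R)$ is a product of at most $15\rk(\Phi)$ conjugates of root elements.
\end{Lemma}

\begin{proof}
An element of $U^+$ is a product of root elements, one for each positive root, in any prescribed order. For exceptional $\Phi$ we have $|\Phi^+|\leq15\rk(\Phi)$. For classical $\Phi$, form for each $i$ the groups $\{e_i-e_j\}_{j>i}$, $\{e_i+e_j\}_{j>i}$ and $\{e_i\}$ or $\{2e_i\}$, as far as these are roots. Each of the first two is the first row of a subsystem of type $A$. In terms of elementary matrices,
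\[
\prod_{j\geq2}E_{1j}(t_j)=E_{12}(t_2-1)\,E_{12}(1)^h,\qquad h=\prod_{j\geq3}E_{2j}(-t_j).
\]
So five conjugates suffice for each $i$. Finally, $U^-$ is conjugate to $U^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Put $L=\max(L(A_2),L(B_2),L(G_2))$. For $\Phi=B_2,G_2$, apply Theorem~\ref{general} with $d=1$ and $N=L$. Otherwise $\Gamma=(U^+U^-)^L$ by Proposition~\ref{Tav}, and Lemma~\ref{unipotent} lets us apply it with $d=1$ and $N=30L\rk(\Phi)$. So $C=5760L$ works.
\end{proof}

\subsection{Reduction to the completions}

Let $\Gamma(I)$ be the kernel of $\Gamma\to G(\Phi,R/I)$.

\begin{Theorem}\label{relative}
There is a $W=W(\Phi,K)\geq1$ with the following property. Let $I\neq0$ be an ideal which, if $K$ is a number field, is coprime to the number of roots of unity in $K$. Then every element of $\Gamma(I)$ is a product of at most $W$ conjugates of elements $\e_\phi(t)$ with $t\in I$. For $\SL_n$ one can take $W=8n+W_0(K)$.
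\end{Theorem}

\begin{proof}
For $I=R$ this follows from the previous subsection. Otherwise these conjugates generate $\Gamma(I)$ by the solution of the congruence subgroup problem \cite{BMS,Matsumoto}. Except for $B_n$ and $D_n$, the bound is then \cite[Theorem~3.1]{T3}, which builds on \cite{Gvoz}.

For $B_n$ and $D_n$, put $\tilde R=\{(x,y)\in R^2\mid x\equiv y\bmod I\}$. By \cite[Proposition~3.6]{T3}, the groups $G(A_2,\tilde R)$ and $G(B_2,\tilde R)$ are boundedly generated by root elements, with a bound depending only on $K$. Proposition~\ref{Tav} gives a bound $W(\Phi,K)$ for $E(\Phi,\tilde R)$. For $g\in\Gamma(I)$ the pair $(g,1)$ lies in this group. Hence $g=\prod_{j\leq W}\e_{\phi_j}(x_j)$ and $1=\prod_{j\leq W}\e_{\phi_j}(y_j)$ with $x_j-y_j\in I$. So $g$ is a product of conjugates of the $\e_{\phi_j}(x_j-y_j)$.
\end{proof}

\begin{Proposition}\label{upper}
Let $(l_+,l_-)$ cover at all primes of $R$ outside a finite non-empty set $\Sigma$. Assume that $\Sigma$ contains the primes with residue field $\mathbb F_2$ and, if $K$ is a number field, those dividing the number of roots of unity. Then, with an absolute constant $C'$,
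\[
\Delta_k(\Gamma)\leq(l_++l_-)k+C'|\Sigma|W.
\]
\end{Proposition}

\begin{proof}
Let $S$ normally generate, with $|S|\leq k$, and put $m=16|\Sigma|$. Take $a\in\C A(S,m)$ from Theorem~\ref{extraction}(2) and put $I=a^2R$. Then $a\equiv1\bmod J$ and Theorem~\ref{relative} applies to $I$.

We first show that every $g\in\Gamma(I)\cap\ker\sigma$ has norm at most an absolute multiple of $mW$. For $\Phi\neq B_2,G_2$ this follows from Proposition~\ref{higher}. Let $\Phi=B_2$ or $G_2$ and $t\in I$. Each $X_\psi$ commutes with some short root subgroup. So Proposition~\ref{ranktwo}(2) gives $\|(x,\e_\phi(t))\|_S\leq144m$ for all root elements $x$. By Theorem~\ref{KPV} and the identity $(hh',y)=(h',y)^h(h,y)$, we get
\[
\dist(\e_\phi(t)^h,\e_\tau(\chi_\phi t))\leq(144L+72)m\qquad\text{for all }h\in\Gamma.
\]
Thus $g$ is within $(144L+72)mW$ of an element $\e_\tau(t')$ with $t'\in I$ and $t'\equiv\sigma(g)=0\bmod J$. As $I\cap J=IJ$, Proposition~\ref{ranktwo}(1) proves the claim.

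Next let $\C C_s$ be the class of $s$ in $\Gamma$ and put $\C D=\prod_{s\in S}\C C_s^{l_+}(\C C_s^{-1})^{l_-}$. A prime $\p$ dividing $I$ lies outside $\Sigma$, and some $s\in S$ is non-central modulo $\p$. So $\C D$ maps onto $G(\Phi,R/\p^e)$ for all $e$. The conjugating elements can be prescribed independently at these primes, so $\C D$ maps onto $G(\Phi,R/I)$. Also, $\sigma$ is constant on $\C D$.

Given $g\in\Gamma$, choose a product $w_0$ of at most $r\leq|\Sigma|$ elements of $S$ such that $\sigma(w_0^{-1}g)$ is this constant. Then choose $w\in\C D$ congruent to $w_0^{-1}g$ modulo $I$. We have $\|w\|_S\leq(l_++l_-)k$ and $w^{-1}w_0^{-1}g\in\Gamma(I)\cap\ker\sigma$.
\end{proof}

\section{Lower bounds on $\Delta_k$}\label{lower}

\begin{Proposition}\label{lowerbound}
One has $\Delta_k(\Gamma)\geq c(\Phi,K)k$ for all $k\geq\max(1,r)$.
\end{Proposition}

\begin{proof}
Let $c'\leq c(\Phi,K)$ be a positive integer. Each pair with $l_++l_-<c'$ fails to cover at infinitely many primes. For each such pair and each $i\leq k$, choose a prime $\p=\p(i,l_+,l_-)$ of $R$ at which it fails. Take these primes distinct and coprime to $J$. Choose $s_\p,g_\p\in G(\Phi,\C O_\p)$, with $s_\p$ non-central modulo $\p$, such that $g_\p$ is not a product of $l_+$ conjugates of $s_\p$ and $l_-$ conjugates of $s_\p^{-1}$. By compactness this stays true modulo $\p^e$ for large $e$.

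Choose $g,s_1,\dots,s_k\in\Gamma$ such that for each $\p=\p(i,l_+,l_-)$
\[
g\equiv g_\p,\qquad s_i\equiv s_\p,\qquad s_j\equiv1\quad(j\neq i)\pmod{\p^e}.
\]
Modulo the $i$-th prime divisor of $J$, require also that $s_i\equiv\e_\tau(1)$ with $\tau$ short and $s_j\equiv1$ for $j\neq i$. Let $I$ be the product of all these moduli.

We can make $s_1$ non-central modulo every prime not dividing $I$. Let $Z$ be the centre of $G$. After multiplying by some $\e_{-\theta}(t)$ with $t\in I$, we may assume $s_1\notin(ZX_\theta)(K)$. Then $s_1$ lies in $ZX_\theta$ modulo only finitely many primes. By the Chinese Remainder Theorem there is a $t'\in I$ such that $s_1\e_\theta(t')$ is non-central modulo those that do not divide $I$. Replace $s_1$ by this element. Now $S=\{s_1,\dots,s_k\}$ normally generates by Corollary~\ref{criterion}.

Suppose that an expression for $g$ contains $l_+$ conjugates of $s_i$ and $l_-$ conjugates of $s_i^{-1}$, with $l_++l_-<c'$. Reducing modulo $\p(i,l_+,l_-)^e$ gives a contradiction. So each $s_i$ is used at least $c'$ times, and $\|g\|_S\geq c'k$.
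\end{proof}

\begin{proof}[Proof of Theorem~\ref{slope}]
Proposition~\ref{lowerbound} and Theorem~\ref{uniform} give $c\leq C\rk(\Phi)$. Proposition~\ref{upper}, applied to an optimal pair, gives the upper bound on $\Delta_k$.

Let $h$ be the Coxeter number. The number $\dim Q+1=\sum_{\phi>0}\langle\phi,\theta^\vee\rangle$ is twice the height of $\theta^\vee$, so it is at most $2h-2$. As $P$ normalizes $X_\theta$, the classes of $\e_\theta(\pm1)$ in $G(\Phi,\mathbb F_q)$ have $O(q^{2h-2})$ elements. Letting $q\to\infty$ gives $c(2h-2)\geq\dim G=(h+1)\rk(\Phi)$. Hence $c>\frac12\rk(\Phi)$.
\end{proof}

\begin{Lemma}\label{SLlower}
One has $c(A_{n-1},K)\geq n+1$ for $n\geq3$.
\end{Lemma}

\begin{proof}
Suppose that $g$ is a product of at most $n$ conjugates of $E_{12}(\pm1)$. Removing one factor leaves a matrix with a fixed vector. So $\det(g-1-T)=0$ for some nilpotent $T$ of rank at most one. We exhibit, for infinitely many $\p$, a $g\in\SL_n(\C O_\p)$ for which this is impossible.

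If $n$ is not a power of the characteristic of $K$, then infinitely many $\C O_\p$ contain an $n$-th root of unity $\zeta\neq1$. For the scalar $g=\zeta$ the determinant is $(\zeta-1)^n$. Otherwise let $\pi$ be a uniformizer, $\mu=1+\pi$ and $g={\rm diag}(\mu^{1-n},\mu,\dots,\mu)$. Then $g-1-T$ differs from $\pi-T$ in a single entry, by a multiple of $\pi^n$. The corresponding minor is divisible by $\pi$ because $n\geq3$. So the determinant is $\pi^n$ modulo $\pi^{n+1}$.
\end{proof}

\section{The case of $\SL_n$}\label{special}

Let $\C O$ be a complete discrete valuation ring with uniformizer $\pi$ and finite residue field $F$, where $|F|\geq13$. Let $n\geq3$, $H=\SL_n(\C O)$ and $V=F^n$. A bar denotes reduction modulo $\pi$.

\begin{Theorem}\label{local}
Let $\C C$ be the conjugacy class of $s\in H$, where $\bar s$ is not scalar. Then the alternating product $\C C\C C^{-1}\C C\cdots$ with $n+1$ factors equals $H$.
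\end{Theorem}

Together with Lemma~\ref{SLlower} this gives $c(A_{n-1},K)=n+1$. In Proposition~\ref{upper} we can then bound $|\Sigma|$ in terms of $K$ alone, and $W=8n+W_0(K)$. So Theorem~\ref{SLn} follows from Theorem~\ref{local}.

For $X\in H$, let $\rho(X)$ be $n$ minus the number of companion blocks of $\bar X$, one for each invariant factor. Thus $\rho(X)=0$ if and only if $\bar X$ is scalar. We treat $\rho(s)\geq2$ and $\rho(s)=1$ separately. Products of normal subsets do not depend on the order of the factors.

\subsection{Classes with $\rho(s)\geq2$}

Put $\kappa(X,v)=\det(v,Xv,\dots,X^{n-1}v)$, and call $v$ \textit{cyclic} for $X$ if this is a unit. Two matrices with cyclic vectors and equal characteristic polynomials are conjugate under $\GL_n(\C O)$. They are conjugate under $H$ if the values of $\kappa$ agree. The next lemma is the classical pole placement argument.

\begin{Lemma}\label{pole}
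Let $X,M\in H$ and let $v$ be cyclic for $X$. There is a linear form $\xi$ with $\xi(v)=0$ such that $X'=(1+v\xi)X$ has the characteristic polynomial of $M$. Moreover $\kappa(X',v)=\kappa(X,v)$.
\end{Lemma}

\begin{proof}
We have $\det(T-X-v\eta)=\det(T-X)-\eta\,{\rm adj}(T-X)v$. The coefficients of ${\rm adj}(T-X)v$ are unitriangular combinations of the $X^jv$, so they form a basis. Hence a suitable $\eta=\xi X$ gives the required polynomial, and $\det X'=1$ forces $\xi(v)=0$. The $X'^jv$ are also unitriangular combinations of the $X^jv$.
\end{proof}

Suppose that $\bar y$ has a simple eigenvalue in $F$. By Hensel's lemma $y=x\oplus y'$ with $x\in\C O^*$ and $y'-x$ invertible. So the $H$-class of $y$ is a full $\GL_n(\C O)$-class. It contains $(1+v\xi)y$ whenever $v$ spans the first summand and $\xi(v)=0$.

\begin{Lemma}\label{Y}
Let $\rho(s)\geq2$ and $b=\min(4,n-1)$. Then $\C C\C C^{-1}$ contains a class $\C Y$ whose reduction is diagonalizable over $F$, with exactly $b+1$ distinct eigenvalues, at least one of them simple.
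\end{Lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be a basis of $V$ with $\bar se_i=e_{i+1}$ for $i$ in some set $\Omega\subset\{1,2,3\}$. Let $t$ be diagonal with $t_i=1$ for $i\notin\Omega$. Then $\bar st^{-1}\bar s^{-1}$ multiplies $e_{i+1}$ by $t_i^{-1}$ for $i\in\Omega$, and is the identity modulo the span of these vectors. So $(t,\bar s)$ has the eigenvalues $t_1,t_2/t_1,\dots,t_n/t_{n-1}$, and $(t,\bar s)-1$ has rank at most $4$.

Let $z$ generate $F^*$ and let $d_1$ be the size of the largest block of $\bar s$. We make the following choices.
\[
\begin{array}{l|l|l|l}
\text{case}&\Omega&(t_1,t_2,t_3)&\text{eigenvalues}\neq1\\\hline
n=3&\{1,2\}&(z^4,z^{-1},1)&z^4,z^{-5},z\\
d_1\geq4&\{1,2,3\}&(z,z^3,z^{-4})&z,z^2,z^{-7},z^4\\
n\geq4,\ d_1\leq3&\{1,3\}&(z,1,z^5)&z,z^{-1},z^5,z^{-5}
\end{array}
\]
In the first two cases $e_1$ generates the largest block. In the third, let $e_1,e_3$ generate two blocks of size at least $2$, if there are two. Otherwise there is a block of size $3$ generated by $u$ and one of size $1$ generated by $w$, and we take $e_1=u$, $e_3=\bar su+w$.

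The listed eigenvalues are distinct and different from $1$, because $z$ has order at least $12$. In each case $\det t$ is a $d_1$-th power. Multiplying $t$ on the right by a scalar on the largest block, we get $h\in\SL_n(F)$ with $(h,\bar s)=(t,\bar s)$. Lift $h$ to $H$.
\end{proof}

The use of a simple eigenvalue in the next lemma has a counterpart over fields in \cite{BN}.

\begin{Lemma}\label{cyclic}
Let $X\in H$ and $p\geq1$ satisfy $\rho(X)\geq1$ and $pb+\rho(X)\geq n$. Then $\C Y^pX^H$ contains every $M\in H$ whose reduction is cyclic and has a simple eigenvalue in $F$.
\end{Lemma}

\begin{proof}
Choose a basis $e_i$ in which $\bar X$ is a sum of companion blocks, the first of size at least $2$. Let $1=i_1<\dots<i_m$ be the first indices of the blocks, so $m=n-\rho(X)\leq pb$. Cover this sequence by runs $\Omega_1,\dots,\Omega_p$, each starting at the last term of the previous one, with $|\Omega_l|\leq b+1$ and $|\Omega_p|\leq b$. Choose $y_l\in\C Y$ such that $\bar y_l$ is a companion matrix on the $e_i$ with $i\in\Omega_l$ and is diagonal on the other $e_i$. As $|\Omega_p|\leq b$ and $2\notin\Omega_p$, we can arrange that $e_2$ belongs to a simple eigenvalue of $\bar y_p$. Lift $e_2$ to an eigenvector $v$ of $y_p$.

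Put $Y=y_1\cdots y_{p-1}$ and $Z=Yy_pX$. The matrix $\bar Y\bar y_p$ is upper Hessenberg with non-zero subdiagonal on $e_{i_1},\dots,e_{i_m}$, and is diagonal on the other $e_i$. The matrix $\bar X$ sends $e_i$ to $e_{i+1}$ unless $i$ ends a block. In that case the image lies in the same block and involves its first vector. It follows that $\bar Z$ is upper Hessenberg with non-zero subdiagonal. So $e_1$ is cyclic for $\bar Z$, and so is $\bar Ze_1\in F^*\bar Ye_2$. Hence $Yv$ is cyclic for $Z$.

Lemma~\ref{pole} gives a $\xi$ with $\xi(Yv)=0$ such that
\[
(1+Yv\xi)Z=Y\cdot(1+v\,\xi Y)y_p\cdot X\in\C Y^pX
\]
is conjugate to $M$ under $\GL_n(\C O)$. As $\bar M$ has a simple eigenvalue, it is conjugate to $M$ under $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local} for $\rho(s)\geq2$]
Let $g\in H$. Write $\C D_l$ for an alternating product with $l$ factors, starting with either sign. For each $h\in H$, both $h\C C$ and $h\C C^{-1}$ contain an element with non-scalar reduction, because ${\rm PSL}_n(F)$ has trivial centre.

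Let $n\geq5$ and $l\geq3$. Then $h^H\C D_l$ contains a set $\C Y^pX^H$ with $p\geq1$, $\rho(X)\geq1$ and $4p+\rho(X)\geq2l-1$, and even $4p+\rho(X)\geq2l$ if $h=1$. For odd $l$, take $p=(l-1)/2$ and $X\in h\C C^{\pm1}$. For even $l$, take $p=l/2$ and $X=h$ if $\bar h$ is not scalar, and $p=l/2-1$ and $X\in h\C Y$ if it is. Fix any $M$ as in Lemma~\ref{cyclic}. That lemma gives
\[
M\in(g^{-1})^H\C D_{\lfloor n/2\rfloor+1},\qquad M^{-1}\in\C D_{\lceil n/2\rceil},
\]
and hence $g\in\C D_{n+1}$. For $n=4$ take $M^{-1}\in\C Y$. The first inclusion then holds by Lemma~\ref{cyclic} with $p=1$, $b=3$.

Let $n=3$, so that $s$ has a cyclic vector $v_0$. Choose $X\in g^{-1}\C C$ and $u$ such that $u$ and $v=Xu$ are independent modulo $\pi$. The image $w$ of $Xv$ in $\C O^3/\C Ov$ is non-zero modulo $\pi$. Elements of $\C Y$ have the form $x\oplus y'$ with $\bar y'$ not scalar. So for every basis $w,w'$ of $\C O^3/\C Ov$ there is a $y\in\C Y$ with $yv=xv$ that induces $w\mapsto w'$. Then
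\[
\kappa(yX,xv)=\kappa(yX,u)=x^2\det(u,v,w').
\]
The $w'$ for which the right side is $\kappa(s,v_0)$ reduce to an affine line missing the origin. So one of them forms a basis with $w$. Lemma~\ref{pole} now gives $s\in\C YX^H$, and hence $g\in\C D_4$.
\end{proof}

\subsection{Products of pseudo-reflections}

A \textit{pseudo-reflection} is an element $t=1+v\phi$ of $\GL(V)$ with $v\in V$ and $\phi\in V^*$ non-zero. Its determinant is $1+\phi(v)$, and it is a \textit{transvection} if this is $1$. A matrix $Z$ commutes with $t$ exactly if $Zv=cv$ and $\phi Z=c\phi$ for some $c\in F$.

Call a sequence $t_i=1+v_i\phi_i$ \textit{linked} if every matrix commuting with all $t_i$ is scalar on the span of the $v_i$. Factorizations with prescribed determinants are classical, see \cite{EL}. We need linked ones.

\begin{Lemma}\label{short}
Let $g\in\GL(V)$, $W=\im(g-1)$ and $j=\dim W\geq1$. Assume that $j=1$ or that $g|_W$ is not scalar. If $\eta_1\cdots\eta_j=\det g$, then $g$ is a linked product of $j$ pseudo-reflections with determinants $\eta_i$, whose vectors $v_i$ span $W$.
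\end{Lemma}

\begin{proof}
We use induction, the case $j=1$ being clear. Choose $v\in W$ with $v,gv$ independent, and $\xi\in W^*$ with $\xi(v)=1$ and $\xi(gv)=\eta_j$. Then $t=1+v\xi(g-1)$ has determinant $\eta_j$. For $g'=gt^{-1}$, the map $g'-1=(1-v\xi)(g-1)t^{-1}$ has image $W'=\ker\xi$. This space contains $w=gv-\eta_jv$, which is not in $Fv$.

Let $j\geq3$. On $W'$ the maps $g'^{-1}$ and $g^{-1}$ agree modulo $Fv$. If $g'^{-1}|_{W'}$ were scalar for two different choices of $\xi$, the two scalars would have the same value $\mu$, as one sees on $w$. Then $(g^{-1}-\mu)W\subset Fv$ and $v$ would be an eigenvector. So we may assume that $g'|_{W'}$ is not scalar.

Factor $g'$ by induction. A matrix commuting with all $j$ factors is a scalar $c'$ on $W'$ and a scalar $c$ on $v$. It commutes with $g$, so it multiplies $w$ by $c$. Hence $c=c'$.
\end{proof}

\begin{Lemma}\label{linked}
Let $\delta_0,\dots,\delta_n\in F^*$ be all equal to $1$ or all different from $1$. Let $\det g=\prod\delta_i$, and assume $g\neq1$ in the first case. Then $g$ is a product of $n+1$ pseudo-reflections with determinants $\delta_i$, in some order, such that only scalars commute with all of them.
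\end{Lemma}

\begin{proof}
Let $t=1+v\phi$ have determinant $\eta'\eta''$, and let $v'\notin Fv$ satisfy $\phi(v')=\eta'-1$. Then $t=(1+v'\phi)(1+v''\phi)$, where $v',v''$ span the same plane as $v,v'$. We call this \textit{splitting}. Dually, we can write $t=(1+v\phi')(1+v\phi'')$ with $\phi',\phi''$ independent and determinants $\eta',\eta''$. Both operations preserve linkedness.

Put $W=\im(g-1)$ and $j=\max(1,\dim W)$. We first find a linked factorization with $j+1$ factors and determinants $\delta_0,\dots,\delta_{j-1},\delta_j\cdots\delta_n$, whose vectors span a space of dimension $j$. If $g=1$, use $tt^{-1}$. If Lemma~\ref{short} applies, use it and split one factor dually.

In the remaining case $j\geq2$ and $g|_W$ is a scalar $\nu$. We choose $t=1+v\phi$ with determinant $\delta_0$, $v\in W$ and $\phi|_W\neq0$, such that $g-t$ has image $W$. If $j<n$, take $v$ with $Fv\neq\ker(g-1)$, and take $\phi$ non-zero also on $\ker(g-1)$. If $j=n$, it is enough that $\delta_0\neq\nu$. This holds after reordering, because $\prod\delta_i=\nu^n$ and $\nu\neq1$. Now $gt^{-1}$ is not scalar on $W$. Factor it by Lemma~\ref{short} and append $t$.

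It remains to split $n-j$ times, each time with $v'$ outside the span $V_0\neq V$ of the present vectors. If the $\delta_i$ differ from $1$, split $\delta_j,\delta_{j+1},\dots$ off the composite factor. This is possible because the affine hyperplane $\phi=\delta_i-1$ spans $V$. If all $\delta_i=1$, the forms $\phi_i$ are not all proportional, by the dual splitting or because $j\geq2$. So some $\ker\phi_i$ is not contained in $V_0$, and we split that factor.
\end{proof}

\subsection{Classes with $\rho(s)=1$}

Write $s=\lambda A$ with $\lambda\in\C O^*$ and $\bar A$ a pseudo-reflection. We must show that every $g\in\GL_n(\C O)$ of the right determinant is a product of $n+1$ $H$-conjugates of $A,A^{-1},A,\dots$.

As $n\geq3$, every pseudo-reflection $t$ commutes with an idempotent of rank one. So pseudo-reflections of equal determinant are conjugate under $\SL_n(F)$, and
\[
T(t):=(1-\Ad t)\,\mathfrak{sl}_n(F)=(1-\Ad t)\,\mathfrak{gl}_n(F).
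\]
This is the orthogonal complement of the centralizer of $t$ for the trace form on $\mathfrak{gl}_n(F)$. The differential of $(h_i)\mapsto\prod t_i^{h_i}$ at the identity is, after right translation,
\begin{equation}\label{diff}
\ell(Y_1,Y_2,\dots)=\sum_i\Ad(t_1\cdots t_{i-1})(1-\Ad t_i)Y_i.
\end{equation}
The elements $t_i^{t_1\cdots t_{i-1}}$ generate the same group as the $t_i$. So the image of $\ell$ is the orthogonal complement of the common centralizer of the $t_i$.

Suppose that $\bar g\neq1$ or $\det\bar A\neq1$. Lemma~\ref{linked} gives a factorization of $\bar g$ for which $\ell$ maps onto $\mathfrak{sl}_n(F)$. Hensel's lemma lifts it to a factorization of $g$.

There remains the singular case, in which $\bar A$ is a transvection and $\bar g=1$. Fix $\phi\neq0$ and a subspace $W\subset\ker\phi$ of dimension $n-2$. Choose non-zero vectors $v_1,\dots,v_{n-1}$ spanning $W$ with sum zero. The transvections $t_i=1+v_i\phi$ have product $1$. Their common centralizer is spanned by the scalars and $\Hom(V/W,\ker\phi)$. So the image of \eqref{diff} is the kernel $\C L$ of the natural map
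\[
{\rm res}:\mathfrak{sl}_n(F)\to\Hom(\ker\phi,V/W).
\]

Set aside one factor $A$ and one factor $A^{-1}$. Consider the tuples $A_1,\dots,A_{n-1}$ of conjugates of the other factors with $\bar A_i=t_i$. They form a non-empty compact set, so we can choose one with $A_1\cdots A_{n-1}g^{-1}\in H$ closest to $1$. If this element is $1$, we are done. Otherwise it equals $1+\pi^eX$ with $e\geq1$ and $0\neq\bar X\in\mathfrak{sl}_n(F)$.

Choose a basis $N_1,N_2,\dots$ of $\mathfrak{sl}_n(\mathbb Z)$ with $N_j^2=0$. For $Y=\sum y_jN_j$ put $h(Y)=\prod_j(1+\pi^ey_jN_j)$, which has determinant $1$. For $\gamma\in\SL_n$ and $Y,Y_i\in\mathfrak{sl}_n$ define
\[
\Xi=\pi^{-e}\Bigl((h(Y),A^\gamma)\,A_1^{h(Y_1)}\cdots A_{n-1}^{h(Y_{n-1})}g^{-1}-1\Bigr).
\]
This is a polynomial map over $\C O$, and we need a zero of it. Its reduction is
\[
\bar\Xi=\bar X+(1-\Ad\bar A^\gamma)Y+\ell(Y_1,\dots,Y_{n-1})\in\mathfrak{sl}_n.
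\]
It suffices to find an $F$-point where $\bar\Xi$ vanishes and its differential maps onto $\mathfrak{sl}_n(F)$. Hensel's lemma then makes all entries of $\Xi$ except the last diagonal one vanish, and that one vanishes because $\det(1+\pi^e\Xi)=1$.

By the choice of the $A_i$ we have $\bar X\notin\C L$, since otherwise suitable $Y_i$ and $Y=0$ would increase $e$. So $\Theta=-{\rm res}(\bar X)$ is non-zero. Let $\C T$ be the vector bundle over the variety of transvections with fibres $T(t)$. The map $(\gamma,Y)\mapsto(\bar A^\gamma,(1-\Ad\bar A^\gamma)Y)$ to $\C T$ is smooth and is onto on $F$-points. The $Y_i$ account for $\C L$. So it is enough to find an $F$-point at which ${\rm res}:\C T\to\Hom(\ker\phi,V/W)$ has value $\Theta$ and surjective differential.

Choose $u,u'\in V$ giving a basis of the plane $V/W$, with $\phi(u)\neq0$ and $\im\Theta\not\subset F(u+W)$. Given linear forms $\psi\neq0$ and $\psi'$ on $\ker\phi$, extend them to $V$ by $\psi(u)=0$ and $\psi'(u)=-\psi(u')$. Then $u\psi'+u'\psi$ is orthogonal to the centralizer of $1+u\psi$. So
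\[
(\psi,\psi')\mapsto(1+u\psi,\ u\psi'+u'\psi)
\]
is a morphism to $\C T$. Its composite with ${\rm res}$ is the restriction to $\psi\neq0$ of a linear isomorphism onto $\Hom(\ker\phi,V/W)$. By the choice of $u$, the preimage of $\Theta$ has $\psi\neq0$. This gives the required point and completes the proofs of Theorems~\ref{local} and~\ref{SLn}.\qed

\section*{Closing remarks}

Three points remain open. The constant in Theorem~\ref{uniform} is $5760L$, but the bound $L$ from \cite{KPV2} is not explicit for imaginary quadratic rings. We have not computed $c(\Phi,K)$ outside type $A$. Finally, we do not know whether the additive term in Theorem~\ref{SLn} is needed, that is, whether $\Delta_k(\SL_n(\mathbb Z))=(n+1)k$ for large $k$. Such an equality would require control of the small residue fields, and a way to reach a congruence subgroup without spending further conjugates.

\end{document}
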